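\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\emptyset{\varnothing}
\renewcommand{\:}{\colon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}

\begin{document}

\title{Lifting degenerate PL maps to embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\:N\to M$ be an arbitrary PL map between compact polyhedra. For $k\le2$ we prove that every topological embedding $N\to M\x\R^k$ lying over $f$ can be made PL by a small isotopy over $f$. For each $k\ge3$ we construct an $f$ with one-dimensional point-inverses which is covered by a topological embedding in $M\x\R^k$ but by no PL embedding. Thus the non-degeneracy hypothesis in Melikhov's triangulation theorem is redundant precisely when $k\le2$.
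\end{abstract}

\maketitle

\section{Introduction}

A map $f\:N\to M$ is called a topological (PL) {\it $k$-prem} if it is the composition of a topological (PL) embedding $N\to M\x\R^k$ with the projection. The history of this notion can be found in \cite{AM}, \cite{M1}, \cite{M2}. Melikhov \cite{M1} proved that the topological and the PL notions agree for PL maps between compact polyhedra that are {\it non-degenerate}, that is, have finite point-inverses. Here we determine for which $k$ this hypothesis can be dropped.

\begin{maintheorem}\label{A}
Let $k\le2$. If an arbitrary PL map between compact polyhedra is a topological $k$-prem, then it is a PL $k$-prem.
\end{maintheorem}

There is no restriction on the dimensions of the polyhedra. Moreover, the given embedding can be made PL by an arbitrarily small isotopy over $f$ (Theorem \ref{triangulation}).

\begin{maintheorem}\label{B}
For each $k\ge3$ there is a PL map $f\:N^{3k-5}\to M^{3k-6}$ between compact polyhedra which is a topological $k$-prem but not a PL $k$-prem, and whose point-inverses are disjoint unions of at most five arcs. In larger dimensions there is such a map from a PL ball to a Euclidean space.
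\end{maintheorem}

Together with Melikhov's theorem, which is the case $d=0$ below, this gives a complete answer in terms of the dimension of point-inverses.

\begin{corollary}
The following are equivalent for integers $d,k\ge0$:
\begin{enumerate}
\item among PL maps between compact polyhedra with point-inverses of dimension $\le d$, every topological $k$-prem is a PL $k$-prem;
\item $d=0$ or $k\le2$.
\end{enumerate}
\end{corollary}

It is classical that some hypothesis is needed: the Poincar\'e homology sphere embeds in $\R^4$ topologically \cite{Fr}, but by Rokhlin's theorem not piecewise linearly. For constant maps, however, this is a phenomenon of low codimension. By Bryant's theorem \cite{Br}, embeddings of polyhedra in codimension $\ge3$ are approximable by PL embeddings. For families of embeddings of a fixed polyhedron in codimension $\ge4$, Miller \cite{Mil} proved that the simplicial space of PL embeddings is locally contractible at every topological embedding. Theorem \ref{B} shows that no codimension suffices once the fibers are allowed to degenerate.

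For non-degenerate maps the case $k=1$ has a combinatorial description by linear orders \cite[Theorem 2]{Go}, \cite[Theorem 5]{M2}, and our Lemma \ref{order} adapts that argument. The substance of Theorem \ref{A} is the case $k=2$. Spaces of embeddings of a fixed polyhedron in a surface were studied by Yagasaki \cite{Ya}. In our situation arcs in the fibers may merge or collapse, and the result has to be PL jointly with the parameters. As in \cite{M1}, we use the Alexander trick over a suitably fine decomposition into cones. The additional ingredients are a Schoenflies theorem for degenerating families and a slicing lemma (\S\ref{plane}).

Theorem \ref{B} comes from the failure of slicing for $k\ge3$. Arcs that merge in a PL family must somewhere run parallel, so their cross-sections are configurations of points in $\R^{k-1}$. In a topological family they may instead carry ever smaller string links. We exhibit relations between string links that cannot hold between braids.

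\begin{remark}
We do not claim that the dimensions in Theorem \ref{B} are the least possible. We also do not treat the version of Theorem \ref{A} relative to a subpolyhedron, which is proved in \cite{M1} for non-degenerate maps.
\end{remark}

\section{Orderings and cones}

Polyhedra are closed subpolyhedra of Euclidean spaces. Given $f\:N\to M$, we write $N_A=f^{-1}(A)$ and call the sets $N_p$, $p\in M$, the {\it fibers}. A {\it $k$-lift} of $f$ (or of $N$) is a continuous map $g\:N\to\R^k$ that is injective on each fiber. A lift {\it over $A$} is a lift of $N_A$. For proper $f$, lifts are precisely the maps $g$ such that $f\x g$ is an embedding. An {\it isotopy} of lifts is a homotopy through lifts. Subsets of $M\x\R^j$ are always considered with their projection to $M$.

An {\it ordering} of $f$ is a linear order on each fiber such that the relation $\le$ is closed in $N\x N$. Equivalently, the order is locally constant on the space of pairs of distinct points in a common fiber. Every $1$-lift induces an ordering. A function $g$ is {\it increasing} if $x<y$ implies $g(x)<g(y)$.

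\begin{lemma}\label{order}
Let $f\:N\to M$ be a PL map between compact polyhedra, with an ordering.

(a) Suppose that $f$ is simplicial. If $g\:N\to\R$ is linear on simplexes and increasing on the set of vertices, then $g$ is increasing.

(b) Every increasing PL function on a subpolyhedron of $N$ extends to an increasing PL function on $N$.
\end{lemma}

\begin{proof}
(a) First consider the fiber $F$ over a vertex. It has no $2$-simplexes, since two points of a $2$-simplex can be interchanged by a motion. By connectedness, each edge of $F$ carries one of its two natural orders, and every point outside an open edge is either greater or smaller than all points of that open edge. Hence $g|_F$ is increasing.

Now let $x<y$ lie over $\sum t_iq_i$, where the $q_i$ span a simplex and all $t_i>0$. Write $x=\sum t_ix_i$ and $y=\sum t_iy_i$, where $x_i,y_i\in N_{q_i}$ lie in the carriers of $x$ and $y$. These two sums remain distinct as $(t_i)$ varies in the open simplex. Passing to the limit, we get $x_i\le y_i$ for all $i$, and at least one inequality is strict. So $g(x)<g(y)$.

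(b) Make $f$ simplicial, so that the given function is defined on a subcomplex and is linear on its simplexes. Extend it to an increasing function on all vertices and apply (a).
\end{proof}

\begin{lemma}\label{parallel}
Let $Y$ be a polyhedron, $J$ a compact interval, $G\:Y\x J\to\R^k$ a PL map and $y\in Y$. For all but finitely many $s_0\in J$ there is a vector $b$ such that $G(y',s)=G(y',s_0)+(s-s_0)b$ for all $(y',s)$ near $(y,s_0)$.
\end{lemma}

\begin{proof}
Triangulate so that $y\x J$ is a subcomplex and $G$ is linear on simplexes. If $(y,s_0)$ is interior to an edge, then all simplexes near it contain this edge, so $\partial G/\partial s$ is the same on all of them.
\end{proof}

The cone $q*A$ is a union of segments from $q$ to the points of a compact polyhedron $A$ that meet only in $q$; we set $q*\emptyset=\{q\}$. We need the following form of the Alexander trick.

\begin{lemma}\label{alexander}
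Let $f\:x*S\to q*A$ be a PL map that sends $x$ to $q$ and is linear on each segment $[x,y]$, $y\in S$. Let $D$ be a PL ball and $g\:S\to D$ a PL map, injective on fibers, such that for each $y\in S$ either $f(y)\in A$ or $g(y)\in\partial D$. Then $g$ extends to a PL map $x*S\to D$ that is injective on fibers and sends the complement of $S$ into $\Int D$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a cube with center $0$. Then $(q*A)\x D$ is a cone with apex $(q,0)$ and base $A\x D\cup(q*A)\x\partial D$. The map $f\x g$ embeds $S$ in this base, and we take the cone of this embedding.
\end{proof}

In the same way, a fiberwise PL homeomorphism of $A\x D$ fixed on $A\x\partial D$ extends to a fiberwise PL homeomorphism of $(q*A)\x D$ fixed on $(q*A)\x\partial D$.

The next lemma is a polyhedral analogue of Cousin's lemma.

\begin{lemma}\label{cones}
Suppose that each point $q$ of a polyhedron $M$ is assigned a neighborhood $U_q$. Then $M$ has a locally finite cover by cones $B_i=q_i*A_i\subset U_{q_i}$ such that $B_i\cap B_j\subset A_i$ for $j\ne i$. In particular, $B_i$ is a neighborhood of $q_i$, and $\bigcup A_i$ is a polyhedron of dimension less than $\dim M$.
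\end{lemma}

\begin{proof}
Choose $r(q)\in\{1,\frac12,\frac14,\dots\}$ so that the closed Euclidean ball of radius $r(q)$ about $q$ meets $M$ in a subset of $U_q$ which is a union of $q$ and some radii. Let $O_q$ be the open ball. For $n=0,1,\dots$ in turn, select a maximal $2^{-n}$-separated set among the points $q$ with $r(q)=2^{-n}$ that are not covered by the balls selected earlier. The selected balls $O_{q_i}$ cover $M$, and none contains the center of another. The cover is locally finite, since each compact subset of $M$ is covered after finitely many stages.

Put $\pi_i(p)=\|p-q_i\|^2-r(q_i)^2$, and let $B_i$ be the set of points of $M$ at which $\pi_i$ is the least of all the $\pi_j$. Then $B_i\subset O_{q_i}$. The differences $\pi_j-\pi_i$, $j\ne i$, are affine and positive at $q_i$, and only finitely many of them matter on $O_{q_i}$. So $B_i$ is a cone with apex $q_i$ and base $A_i=B_i\cap\bigcup_{j\ne i}B_j$.
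\end{proof}

\section{Families of disks and arcs in the plane}\label{plane}

We use three classical facts about the plane (see \cite{Mo}). Every PL embedding of a segment or of the boundary of a convex polygon extends to a PL homeomorphism of $\R^2$. Every embedding of a finite graph in $\R^2$ becomes PL after composing with a homeomorphism of $\R^2$. Every homeomorphism of $\R^2$ is a uniform limit of PL homeomorphisms.

A {\it convex family} over a compact polyhedron $M$ is a set $P\subset M\x\R^2$ such that, for each simplex $\tau$ of some triangulation of $M$, the set $P_\tau$ is a convex polytope projecting onto $\tau$. Its fibers are convex polygons, segments or points, and they depend on $p\in M$ in a locally Lipschitz way. The union $\partial P$ of their frontiers in $\R^2$ is a subpolyhedron. It contains all fibers of dimension $<2$.

\begin{lemma}\label{schoenflies}
Let $P$ be a convex family over $M$, and let $M_0$ be a subpolyhedron of $M$. Every PL $2$-lift $G$ of $X=\partial P\cup P_{M_0}$ extends to a PL $2$-lift of $P$.
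\end{lemma}

\begin{proof}
Any extension sends a two-dimensional fiber $P_p$ onto the disk bounded by $G(\partial P_p)$. So two PL lifts $G_1$, $G_2$ of $P$ that agree on $\partial P$ differ by a fiberwise PL homeomorphism of $P$, which we denote by $G_1^{-1}G_2$.

We use induction on $\dim M$. First we extend $G$ over a neighborhood of a given point $q\in M$, shrinking this neighborhood whenever necessary.

{\it Case 1: $P_q$ is a point $v$.} Over a small cone neighborhood $q*A$ the family $P$ is the cone $(q,v)*P_A$, the set $X$ is a subcone, and $G$ is conical. Extend $G$ over $A$ by the induction hypothesis, and then conically.

{\it Case 2: $P_q$ is a segment, or $P_q$ is a polygon and $q\notin M_0$.} Composing $G$ with a PL homeomorphism of $\R^2$, we may assume that $G(q,z)=z$ on $X_q=\partial P_q$. Let $|p|=\|p-q\|_\infty$. Triangulate $P$ so that $X$ and $X_q$ are subcomplexes and $G$ is linear on the simplexes of $X$. Let $V$ be the set of vertices of $X_q$.

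Given an edge $e$ of $X_q$, take Cartesian coordinates $(s,u)$ in $\R^2$ such that $e$ lies on the $s$-axis. For small $\eta>0$ the region
\[O_e=\{(p,s,u)\mid (s,0)\in e,\ \ |p|+|u|<\eta\dist((s,0),\partial e)\}\]
meets only those simplexes that contain $e$, and these regions are pairwise disjoint. Hence within $O_e$ the polyhedra $P$ and $X$ are given by conditions $(p,u)\in P'$ and $(p,u)\in X'$ that do not involve $s$, and
\begin{equation}\label{form}
G(p,s,u)=\big(s+\alpha(p,u),\,\beta(p,u)\big)
\end{equation}
for some PL functions $\alpha$, $\beta$ on $X'$. Near $(q,0)$ the function $\beta$ is injective on the fibers of $X'$, since otherwise the images of two parallel segments would overlap.

If $P_q$ is a segment, then $P'_p$ is an interval of length $O(|p|)$, and $X'_p$ is either all of it or the set of its endpoints. Order each $P'_p$ in the direction in which $\beta$ increases. This is an ordering, so by Lemma \ref{order}(b) $\beta$ extends to an increasing PL function on $P'$. Extend $\alpha$ to any PL function.

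If $P_q$ is a polygon, then near $(q,0)$ we may take $P'$ to be $\{u\ge\gamma(p)\}$, with $X'=\{u=\gamma(p)\}$. Fix a large $C$, and put $G(p,z)=z$ whenever $\dist(z,\partial P_q)\ge C|p|$. In $O_e$ this means that $\alpha=0$ and $\beta=u$ for $u\ge C|p|$. Extend $\alpha$ and $\beta$ over $\gamma(p)\le u\le C|p|$ as before, with $\beta$ increasing in $u$.

In both cases \eqref{form} now defines a lift of each $P\cap O_e$. Wherever $G$ is defined, it satisfies $\|G(p,z)-z\|\le C'|p|$ for some constant $C'$. Take a very large $R$ and put
\begin{align*}
Q^v&=\{(p,z)\in P\mid \|z-v\|_\infty\le R|p|\}\quad(v\in V),\\
P^*&=\{(p,z)\in P\mid \|z-v\|_\infty\ge R|p|\text{ for all }v\in V\}.
\end{align*}
Then $G$ is defined and PL on $X\cup P^*$, and we retain it only there. It is a lift. Indeed, if $(p,z)\in P^*$ and $(p,z')\in X\cup P^*$ have the same image, then $\|z-z'\|\le2C'|p|$. So either both points lie in one $O_e$, or $G$ is the identity at both. Hence $z=z'$.

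Each $Q^v$ is a convex family whose fiber over $q$ is a point, and $\partial Q^v\cup Q^v_{M_0}=Q^v\cap(X\cup P^*)$. Extend $G$ over each $Q^v$ by Case 1. It remains to check injectivity on a two-dimensional fiber $P_p$, where $p\ne q$ is close to $q$. The set $G(Q^v_p)$ is the disk bounded by $G(\partial Q^v_p)$. It is close to $v$, so these disks are pairwise disjoint. Every point of $P_p\but\bigcup Q^v_p$ can be moved within this set to a definite distance from $V$: move it parallel to $e$ if it lies in $O_e$, and radially away from the nearest vertex otherwise. The image of this path misses the curves $G(\partial Q^v_p)$ and ends outside the disks. So it also starts outside them.

{\it Case 3: $P_q$ is a polygon and $q\in M_0$.} Three rays from an interior point of $P_q$ divide each nearby $\partial P_p$ into three arcs, which we order counterclockwise. By Lemma \ref{order}(b), there is a PL lift of $\partial P$ sending these arcs onto the sides of a fixed triangle $D$. By Case 2, applied with $M_0=\emptyset$, it extends to a PL trivialization $P_B\cong B\x D$ over a cone neighborhood $B$ of $q$. Likewise $G|_{\partial P}$ extends to a PL lift $\Gamma$ of $P_B$. Over the subcone $B\cap M_0$ we have the homeomorphism $h=\Gamma^{-1}G$. Using the trivialization and a PL retraction $B\to B\cap M_0$, extend $h$ to a fiberwise PL homeomorphism of $P_B$ fixed on $\partial P$. Then $\Gamma h$ extends $G$.

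Now cover $M$ as in Lemma \ref{cones} by small cones over which extensions exist. By induction, extend $G$ over the union of their bases. Let $B=q*A$ be one of the cones and $\Gamma$ the local extension over it. We may assume that $B\cap M_0$ is empty or a subcone, and that $(q,z)*P_A\subset P$, where $z$ is a point of $P_q$. The homeomorphism $h=\Gamma^{-1}G$ of $P_A$ is fixed on $X_A$. Extend it conically over $(q,z)*P_A$ and by the identity over the rest of $P_B$. In each fiber other than $P_q$, the extension is a scaled copy of some $h_p$ on a convex subset and is the identity off the interior of this subset. So it is a fiberwise PL homeomorphism fixed on $X_B$, and $\Gamma h$ is the required extension over $B$.
\end{proof}

\begin{lemma}[Slicing]\label{slicing}
Let $\phi\:Y\to A$ be a non-degenerate PL map between compact polyhedra, where $\dim A\le m$, and let $\eta=\frac1{20(m+2)}$. Let $G$ be a PL $2$-lift of $Y\x[-2,2]\to A$ such that $\|G(y,s)-(s,0)\|<\eta$. Then there is a fiberwise PL homeomorphism $H=(H_p)$ of $A\x\R^2$, supported in $A\x[-1,1]^2$, such that the first coordinate of $H_{\phi(y)}G(y,s)$ is negative, zero or positive together with $s$.
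\end{lemma}

\begin{proof}
Call the arcs $G(y\x[-2,2])$ {\it strands}. Each strand has a unique subarc that crosses the strip $[-\frac32,\frac32]\x\R$ from one side to the other. Over a given point of $A$ these subarcs are disjoint, so they are ordered from bottom to top. This is an ordering of $\phi$. By Lemma \ref{order} there is an increasing PL function $\gamma\:Y\to(-1,1)$.

Let $A'\subset A$ be a subpolyhedron and $\lambda\:A'\to(-1,1)$ a PL function. A {\it cut over $A'$ at level $\lambda$} is a PL lift $\kappa\:A'\x[-1,1]\to\R^2$ with the following properties for each $p\in A'$:
\begin{itemize}
\item $\kappa_p(\pm1)=(\lambda(p),\pm1)$, and the rest of the arc $\kappa_p$ lies in $(-1,1)^2$;
\item for each $y\in Y_p$, the arc $\kappa_p$ meets the strand of $y$ only in the point $\kappa_p(\gamma(y))=G(y,\lambda(p))$.
\end{itemize}

{\it Step 1. For each $q\in A$ and each interval $J\subset(-1,1)$ of length $10\eta$, there is a cut in $J\x\R$ over a neighborhood of $q$.}

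Choose $s_0$ within $\eta$ of the midpoint of $J$ so that Lemma \ref{parallel} applies to all $y\in Y_q$. Call the points $G(y,s_0)$ the {\it feet}. For any two consecutive strands over $q$, the line $s_0\x\R$ contains a segment crossing the gap between them. Join its ends to the feet along the strands, and push the resulting arc slightly into the gap. Treat the regions below and above all strands similarly. This gives a cut $\kappa_q$ over $q$ at level $s_0$, within $3\eta$ of the line. We may assume that it is linear near each foot.

For $y\in Y_q$, use affine coordinates centered at its foot, with the velocities of the strand and of $\kappa_q$ as the basis. For $(y',s)$ near $(y,s_0)$ we have $G(y',s)=(s-s_0+\alpha(y'),\beta(y'))$. Thus the nearby strands cross a small box about the foot as horizontal segments, and $\beta$ is increasing. Embed $Y$ in $A\x[-1,1]$ by $\phi\x\gamma$. Let $I$ be a small interval about $\gamma(y)$, and $U$ a still smaller neighborhood of $q$. By Lemma \ref{order}(b), $(\alpha,\beta)$ extends to a PL map on $U\x I$ that agrees with $\kappa_q$ on $q\x I\cup U\x\partial I$ and has increasing second coordinate. Use these maps near the feet, and put $\kappa_p=\kappa_q$ elsewhere. For $p$ close to $q$ this is a cut.

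{\it Step 2. If there are cuts $\kappa$, $\kappa'$ over $A'$ at levels $\lambda<\lambda'$ that lie in disjoint vertical strips, then for each PL function $\mu$ with $\lambda\le\mu\le\lambda'$ there is a cut at level $\mu$. It lies between $\kappa$ and $\kappa'$, and it equals $\kappa$ where $\mu=\lambda$ and $\kappa'$ where $\mu=\lambda'$.}

Let $P$ be the family of rectangles $[\lambda(p),\lambda'(p)]\x[-1,1]$, $p\in A'$. Define $\Psi$ by $\kappa$ and $\kappa'$ on their vertical sides, by the identity on their horizontal sides, and by $\Psi(\phi(y),s,\gamma(y))=G(y,s)$. This is a PL lift of a family of ladders. Triangulate $A'$ and $Y_{A'}$ so that $\phi$ is simplicial and $\gamma$, $\lambda$, $\lambda'$ are linear on simplexes. For a simplex $\tau$ of $A'$, the simplexes of $Y$ that map onto $\tau$ divide $P_\tau$ into convex polytopes. Extend $\Psi$ over them by Lemma \ref{schoenflies} with $M_0=\partial\tau$, by induction on $\dim\tau$.

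Each strand crosses each cut once, so the strands divide the region between $\kappa_p$ and $\kappa'_p$ in the same pattern as the rungs divide $P_p$. Hence at every stage $\Psi_p$ is a homeomorphism of $P_p$ onto this region. The required cut is $(p,u)\mapsto\Psi(p,\mu(p),u)$.

{\it Step 3. There is a cut over $A$ at level $0$.}

Choose disjoint closed intervals $J_0<\dots<J_m$ of length $10\eta$ in $(-1,0)$. Take a fine triangulation of $A$. Let $A_i$ be the union of the stars, in the second barycentric subdivision, of the barycenters of the $i$-simplexes. These stars are small and disjoint, so by Step 1 there is a cut $\kappa'$ in $J_i\x\R$ over a polyhedral neighborhood $U'$ of $A_i$.

Suppose that we have a cut $\kappa$ to the left of $J_i\x\R$ over a polyhedral neighborhood $U$ of $A_0\cup\dots\cup A_{i-1}$. Choose a polyhedral neighborhood $W\subset\Int U\cup\Int U'$ of $A_0\cup\dots\cup A_i$. Apply Step 2 over $W\cap U\cap U'$, with $\mu=\lambda$ off $\Int U'$ and $\mu=\lambda'$ off $\Int U$. The result combines with $\kappa$ over $W\but\Int U'$ and $\kappa'$ over $W\but\Int U$ into a cut over $W$. By induction we get a cut over $A$ in $(-1,0)\x\R$. There is likewise one in $(0,1)\x\R$, and Step 2 yields a cut at level $0$.

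Finally, map the middle segment $0\x[-1,1]$ of the square by this cut and the boundary of the square by the identity. Lemma \ref{schoenflies}, applied to the two halves, extends this to a fiberwise PL homeomorphism of $A\x[-1,1]^2$. Its inverse, extended by the identity, is $H$.
\end{proof}

\section{Triangulation of planar lifts}

\begin{lemma}\label{extension}
Let $f\:N\to M$ be a proper PL map with fibers of dimension $\le1$, and let $g$ be a $2$-lift of $f$. For each $q\in M$ and $\eps>0$ there are $\delta>0$ and a neighborhood $U$ of $q$ with the following property. If $B=q*A\subset U$ is a cone neighborhood of $q$, then every PL lift $g'$ over $A$ that is $\delta$-close to $g$ extends to a PL lift over $B$ that is $\eps$-close to $g$.
\end{lemma}

\begin{proof}
Let $F=N_q$; we may assume that $F\ne\emptyset$. There is a homeomorphism $\theta$ of $\R^2$ such that $\theta g|_F$ is PL. It suffices to prove the lemma for $\theta g$: we can then apply it to $\theta'g'$, where $\theta'$ is a PL homeomorphism sufficiently close to $\theta$, and compose the extension with $\theta'^{-1}$. So we assume that $g|_F$ is PL.

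Triangulate $f$ so that $q$ is a vertex, $g$ is linear on the edges of $F$, and their images are much shorter than $\eps$. For each edge $e=vw$ of $F$, with midpoint $m_e$, choose a thin rectangle $R_e\subset\R^2$ and affine coordinates in which $R_e=[-1,1]^2$ and $g\big(m_e+\frac s5(w-v)\big)=(s,0)$. We take the rectangles pairwise disjoint, with $R_e\cap g(F)=[-1,1]\x0$. Let $I_e=0\x[-1,1]$ be the middle segment of $R_e$.

Enlarge $\bigcup R_e$ to a thin regular neighborhood of $g(F)$ which the segments $I_e$ divide into PL disks $D_v$, one for each vertex $v$ of $F$. Thus $D_v$ contains $g(v)$ and the adjacent half of each $R_e$ with $v\in e$. We may assume that the sets $D_v^+=D_v\cup\bigcup_{e\ni v}R_e$ have diameters less than $\eps/2$.

Let $\lambda_v\:N\to[0,1]$ be the barycentric coordinates of the vertices $v$ of $F$. At most two of them are nonzero at any point. Take $U$ so small that $\sum\lambda_v>0.9$ on $N_U$, and put
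\[N^v=\{x\in N_B\mid\lambda_v(x)=\max\nolimits_w\lambda_w(x)\},\qquad W^e=N^v\cap N^w\quad(e=vw).\]
Then $W^e$ is a cone with apex $m_e$ and base $W^e_A$, and $N^v$ is a cone with apex $v$ and base $N^v_A\cup\bigcup_{e\ni v}W^e$. The map $f$ is linear on the rays of these cones. The formula $(y,s)\mapsto y+\frac s5(w-v)$ embeds $W^e_A\x[-2,2]$ in $N_A$ over $A$. In particular, $f$ is non-degenerate on $W^e_A$.

If $U$ and $\delta$ are small enough, then:
\begin{itemize}
\item the restriction of $g'$ to $W^e_A\x[-2,2]$ satisfies the hypothesis of Lemma \ref{slicing}, with $m=\dim M$, in the coordinates of $R_e$;
\item no other points of $N_A$ are sent by $g'$ into $R_e$;
\item $g'(N^v_A)\subset D^+_v$, and $g(N^v)$ lies within $\eps/2$ of $D_v^+$.
\end{itemize}
By Lemma \ref{slicing} there is a fiberwise PL homeomorphism $H$ of $A\x\R^2$, supported in $A\x\bigcup R_e$, such that the lift $Hg'$ sends each $N^v_A$ into $D_v$ and each $W^e_A$ into $I_e$. By Lemma \ref{alexander}, extend $Hg'$ first to maps $W^e\to I_e$ and then to maps $N^v\to D_v$. The segments $I_e$ and the interiors of the disks $D_v$ are pairwise disjoint, so we obtain a PL lift $g''$ over $B$. Extend $H$ over $B$ by the Alexander trick in each $R_e$. Then $H^{-1}g''$ is a PL lift that extends $g'$ and sends each $N^v$ into $D_v^+$. So it is $\eps$-close to $g$.
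\end{proof}

\begin{theorem}\label{triangulation}
Let $f\:N\to M$ be a proper PL map between polyhedra, let $g$ be a $k$-lift of $f$, where $k\le2$, and let $\eps\:M\to(0,\infty)$ be continuous. Then $g$ is isotopic to a PL lift through lifts $g_t$ such that $\|g_t-g\|<\eps\circ f$.
\end{theorem}

\begin{proof}
Within the class of maps whose fibers have dimension at most a given number, it suffices to prove that all lifts are $\eps$-approximable by PL lifts. Indeed, apply this to the map $f\x\id_{[1,\infty)}$, the lift $(x,r)\mapsto g(x)$ and the function $\eps(p)/r$. This gives a family of PL lifts of $f$ that converges to $g$ as $r\to\infty$.

The case $k=0$ is trivial. For $k=1$, interpolate $g$ linearly on a fine triangulation of $f$ and apply Lemma \ref{order}(a). Let $k=2$.

Suppose first that the fibers have dimension $\le1$. We prove approximability by induction on $\dim M$. For each $q\in M$ let $U_q$ and $\delta_q$ be given by Lemma \ref{extension} for the number $\eps(q)/2$; we may assume that $\eps>\eps(q)/2$ on $U_q$. Take the cones $B_i=q_i*A_i$ of Lemma \ref{cones}. By the induction hypothesis and local finiteness, there is a PL lift over $\bigcup A_i$ that is $\delta_{q_i}$-close to $g$ over each $A_i$. Lemma \ref{extension} extends it over each $B_i$. This proves the theorem, including the isotopy, for such maps.

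In general the fibers have dimension $\le2$. Triangulate $f$ so that the oscillation of $g$ on each simplex is much less than $\eps$. Let $N'$ be the subcomplex consisting of the simplexes $\sigma$ with $\dim\sigma-\dim f(\sigma)\le1$. Each fiber $N_p$ is a cell complex with $1$-skeleton $N'_p$. By the previous case, $g|_{N'}$ is isotopic to a PL lift $G$ close to it. Each remaining simplex $\sigma$ is affinely isomorphic to a convex family $P$ over $f(\sigma)$, with $\partial\sigma$ corresponding to $\partial P\cup P_{\partial f(\sigma)}$. By Lemma \ref{schoenflies} and induction on $\dim\sigma$, we extend $G$ to a PL map on $N$ that is a lift on each simplex.

Let $c$ be a closed $2$-cell of $N_p$. Then $G(c)$ is the disk bounded by $G(\partial c)$. This disk lies in the convex hull of $G(\partial c)$, so $G$ is still close to $g$. If $x\in N'_p\but c$, then $g(\partial c)$ has winding number zero about $g(x)$. The isotopy preserves this number, so $G(x)\notin G(c)$. Thus the images of the open $2$-cells of $N_p$ are components of $\R^2\but G(N'_p)$. They are distinct, since their boundaries are distinct. Hence $G$ is a lift.
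\end{proof}

\section{Long lifts}\label{long}

From now on $\R^k=\R\x\R^c$. Let $\phi\:Y\to L$ be a non-degenerate PL map between compact polyhedra. A {\it long lift} of $\phi$ is a $k$-lift $G$ of the composition $Y\x\R\to Y\to L$ such that $G(y,s)-(s,0)$ is bounded. We write the points of the cone $CY$ as $ty$, where $t\in[0,1]$, and define
\[f_\phi\:CY\x[-1,1]\to CL,\qquad f_\phi(ty,s)=t\phi(y).\]

\begin{lemma}\label{reduction}
(a) If $\phi$ has a long lift, then $f_\phi$ is a topological $k$-prem.

(b) If $f_\phi$ is a PL $k$-prem, then $\phi$ is a PL $c$-prem.
\end{lemma}

\begin{proof}
(a) Put $g(ty,s)=tG(y,s/t)$ for $t>0$, and $g(0,s)=(s,0)$. This map is injective on fibers, and it is continuous by the boundedness condition.

(b) Let $g$ be a PL lift. By Lemma \ref{parallel}, near some point $(0,s_0)$ with $|s_0|<1$ we have $g(x,s)=g(x,s_0)+(s-s_0)b$, and clearly $b\ne0$. Let $x\ne x'$ be points near the apex with the same image in $CL$. If $g(x',s_0)-g(x,s_0)=rb$, then $r$ is small, so $g(x',s_0)=g(x,s_0+r)$, which is impossible. Hence for small $t>0$ the map $y\mapsto g(ty,s_0)$, followed by the projection to $\R^k/\R b$, is a PL $c$-lift of $\phi$.
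\end{proof}

The following result is proved in \S\ref{three} for $c=2$ and in \S\ref{four} for $c\ge3$.

\begin{theorem}\label{example}
For each $c\ge2$ there is a PL map $\phi\:Y\to L$ between compact $(3c-4)$-polyhedra, with at most five points in each fiber, that has a long lift in $\R\x\R^c$ but has no $c$-lift.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{reduction}, the first assertion holds for $f=f_\phi$.

For the second, make $\phi$ simplicial with $Y$ a full subcomplex of a PL sphere $\Sigma$. Star all simplexes of $\Sigma$ not in $Y$, in order of decreasing dimension. Each resulting simplex not in $Y$ has the form $\sigma*\hat\tau_1*\dots*\hat\tau_j$, where $\sigma$ is a possibly empty face of the simplex $\tau_1\cap Y$. Extend $\phi$ to a simplicial map $\phi'\:\Sigma\to L*\Delta$ by sending the vertices outside $Y$ to distinct vertices of a simplex $\Delta$. Since $\phi$ is injective on $\tau_1\cap Y$, all double points of $\phi'$ lie in $Y$.

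The space of injective paths $S\:\R\to\R^k$ with a given bound on $\|S(s)-(s,0)\|$, in the compact-open topology, is contracted by the rescaling $tS(s/t)$. So the family of paths $G(y,\cdot)$ extends from $Y$ over $\Sigma$, and any such extension is a long lift of $\phi'$. Clearly $\phi'$ has no $c$-lift. The domain of $f_{\phi'}$ is a PL ball, and its range embeds in a Euclidean space.
\end{proof}

Let $E_r$ be the space of $r$-tuples $S=(S_i)$ of disjoint injective paths $\R\to\R^k$ such that each $S_i(s)-(s,0)$ is bounded. We use the compact-open topology for each fixed bound, and take the direct limit over the bounds. Thus a map $L\to E_r$ is a long lift of the trivial $r$-fold covering of $L$. The configuration space $C_r$ of $r$ ordered distinct points in $\R^c$ lies in $E_r$ as the set of straight tuples $S_i(s)=(s,a_i)$.

A {\it string link} is a tuple $S\in E_r$ that agrees with a straight one for large $|s|$. In families, ``large'' is understood uniformly. The translates
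\[S^t_i(s)=S_i(s+t)-(t,0)\]
converge to this straight tuple $S^\infty$ as $t\to\pm\infty$. So they form a loop in $E_r$, which we call the {\it scan} of $S$, by analogy with scanning of configurations \cite{Se}. Isotopic string links have homotopic scans. If $S$ is a braid, $S_i(s)=(s,\beta_i(s))$, then its scan is canonically homotopic to the loop $\beta$ in $C_r$, by means of the paths $s\mapsto(s,\beta_i(us+t))$, $u\in[0,1]$.

\section{A symmetric string link}\label{three}

\begin{proof}[Proof of Theorem \ref{example} for $c=2$]
Identify $\R^2$ with $\C$, let the unit circle $S^1$ act on $\R\x\C$ by rotations, and put $\zeta=e^{2\pi i/5}$. Let $D_j$ be small disks of equal radii about the points $\zeta^j$, $j\in\Z/5$. Let $\lambda\:\R\to\C$ be a loop, equal to $1$ outside $[0,1]$, that runs along the chord $[1,\zeta]$ to $\partial D_1$, goes once counterclockwise around $\partial D_1$, and returns along the chord. Choose a continuous $\mu\:\C\to[0,2]$ equal to $0$ on $D_0$ and to $2$ on $D_1$, and put
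\[S_0(s)=\big(s+\mu(\lambda(s)),\,\lambda(s)\big),\qquad S_j=\zeta^jS_0.\]
Each $S_j$ is injective. The projections of $S_j$ and $S_{j+1}$ to $\C$ meet in a single point of $\partial D_{j+1}$. Over this point the first coordinate of $S_j$ lies in $[2,3]$, and that of $S_{j+1}$ lies in $[0,1]$. The other pairs have disjoint projections. So $S$ is a string link.

Contracting the loop $\lambda$ within $[1,\zeta]\cup D_1$ in the formulas for $S_0$ and $S_2$ shows that the sublink $(S_0,S_2)$ is trivial. For $(S_0,S_1)$, contract $\lambda$ in the formula for $S_1$, and then deform $\mu$ to $0$. This shows that $(S_0,S_1)$ is isotopic to a braid with winding number $1$.

Let $T$ be the torus $S^1\x(\R\cup\infty)$. The five-fold covering $T\to T$, $(z,t)\mapsto(z^5,t)$, has the long lift $\big((z,t),s\big)\mapsto zS_0^t(s)$. Over the circle $a=S^1\x\infty$ this lift is straight. Over the circle $b=1\x(\R\cup\infty)$ it is the scan of $S$, and we number the sheets accordingly. We attach three surfaces to the base, and a double covering of each to the total space:
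\begin{enumerate}
\item A disk is attached along $b$. Its trivial double covering is attached to the sheets $0$ and $2$.
\item A M\"obius band is attached along $b$. The two boundary circles of its connected double covering are attached to the sheets $0$ and $1$.
\item An annulus is attached at both ends by $z\mapsto(z^5,\infty)$. The sheets of its trivial double covering are attached by $(z,\infty)$ and $(\zeta z,\infty)$ at one end, and by $(z,\infty)$ and $(\zeta^2z,\infty)$ at the other.
\end{enumerate}
We obtain a PL map $\phi\:Y\to L$ between $2$-polyhedra, with at most five points in each fiber. The long lift extends over (1), since the scan of $(S_0,S_2)$ is null-homotopic. It extends over (2), since the M\"obius band is the mapping cylinder of $S^1\to S^1/\pm1$ and the scan of $(S_0,S_1)$ is homotopic to the loop $z\mapsto(-z,z)$ in $C_2$. It extends over (3) by the straight pairs $(z,e^{i\theta}z)$, $\frac{2\pi}5\le\theta\le\frac{4\pi}5$.

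Suppose that $\phi$ has a $2$-lift. Over $a$ and $b$ it defines commuting braids $\alpha$ and $\beta$ on five strands, where $\beta$ is pure and $\alpha$ induces a $5$-cycle. Let $\ell_{ij}$ be the winding number of the $i$th and $j$th strands of a pure braid, and consider the homomorphism $\chi=\ell_{01}-\ell_{02}$. By (1), $\ell_{02}(\beta)=0$. By (2), $\ell_{01}(\beta)$ is the degree of an odd map of the circle. So $\chi(\beta)$ is odd. By (3), $\chi(\alpha^5)=0$. Also $\chi$ vanishes on the full twist $\Delta^2$.

The braid $\alpha$ is irreducible, because a $5$-cycle preserves no nontrivial partition of five points. So it is either periodic or pseudo-Anosov. In the first case it is conjugate to the rotation of a regular pentagon through $2\pi j/5$ with $5\nmid j$, and its centralizer is infinite cyclic \cite[\S3]{GW}. In the second case its centralizer is isomorphic to $\Z^2$ \cite[Proposition 4.1]{GW}. In both cases $\alpha^5$ and $\Delta^2$ generate a subgroup of finite index in the centralizer. This subgroup contains a nonzero power of $\beta$, so $\chi(\beta)=0$, which is a contradiction.
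\end{proof}

\section{Doubling Whitehead products}\label{four}

Let $c\ge3$ and $n=3c-5$. We recall some standard facts about $C_r$ (see \cite{FH}). It is simply connected. The group $\pi_{c-1}(C_r)$ is free abelian on classes $t_{ij}$, $i<j$, in which the $j$th point runs over a small sphere about the $i$th. The coefficient of $t_{ij}$ in a class is the degree of the direction from the $i$th point to the $j$th. The Whitehead product $[t_{ij},t_{lm}]$ vanishes if the four indices are distinct. For a set $I$ of indices there is a map $C_{|I|}\to C_r$, unique up to homotopy, that places the points indexed by $I$ in a ball and keeps the other points fixed outside it.

Let $e_j$ be the endomorphism of $\pi_n(C_4)\otimes\Q$ given by forgetting the $j$th point and putting it back in this way. The $e_j$ are commuting idempotents. So $\Pi=\prod(1-e_j)$ is a projection onto $\bigcap\ker e_j$, and it kills the image of each $e_j$.

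\begin{lemma}\label{class}
There is an integer linear combination $w\in\pi_n(C_4)$ of the products $[[t_{i4},t_{j4}],t_{l4}]$, $\{i,j,l\}=\{1,2,3\}$, that is invariant under the transpositions $(12)$ and $(34)$ and satisfies $\Pi w\ne0$.
\end{lemma}

\begin{proof}
The fibration $C_4\to C_3$ has a section, and its fiber is homotopy equivalent to a wedge of three $(c-1)$-spheres. So $\ker e_4$ is the part of length three in the free graded Lie algebra on $t_{14}$, $t_{24}$, $t_{34}$. For $i\le3$ the map defining $e_i$ kills $t_{i4}$ and fixes the other two generators. Hence $\bigcap\ker e_j$ is the span of the stated products. It has dimension two: it is generated by the three cyclic permutations of $[[t_{14},t_{24}],t_{34}]$, subject to the Jacobi identity.

The symmetric group on four letters acts on this space, and a $3$-cycle acts nontrivially. So this is its irreducible two-dimensional representation, in which $(12)$ and $(34)$ act by the same reflection. Take a nonzero fixed vector of this reflection, and multiply it by an integer to remove denominators and torsion discrepancies.
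\end{proof}

Given a partition of $\{1,2,3,4\}$ into two nonempty blocks, take the trivial four-fold covering of $S^n\x[0,1]$ and identify the sheets of each block over $S^n\x1$. We call the resulting map a {\it merging collar}. A class in $\pi_n(E_4)$ is {\it mergeable} if it is freely represented by the restriction over $S^n\x0$ of a long lift of a merging collar.

The next lemma is modeled on Milnor's computation of the invariant $\bar\mu(1122)$ of a link by doubling its components \cite{Mi}. For families of string links arising from Whitehead products, compare \cite{KKV}.

\begin{lemma}\label{relation}
The image of $4w$ in $\pi_n(E_4)$ is an integer linear combination of mergeable classes.
\end{lemma}

\begin{proof}
Let $D\subset\R^c$ be a smooth ball. Suppose that a smooth string link $S\in E_r$ meets the cylinder $[0,1]\x D$ in segments $[0,1]\x b_i$, $i=1,\dots,R$, where $b_i\in\Int D$, and traverses each of them in the positive direction. Replacing these segments by braids and scanning, we get a map $\Omega C_R\to\Omega E_r$, defined up to homotopy, and hence a homomorphism $S_*\:\pi_n(C_R)\to\pi_n(E_r)$.

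This homomorphism depends only on $S^\infty$ and on the ordered list of segments traversed by each strand. Indeed, any two choices of $(D,b_1,\dots,b_R)$ are ambient isotopic. Outside the cylinder, $S$ consists of arcs in a simply connected manifold of dimension $c+1\ge4$, so by general position it is unique up to isotopy. Finally, freely homotopic maps to a loop space induce the same map on homotopy groups.

Take a two-strand link $\bar S$ whose first strand traverses segments $1$, $2$ and whose second strand traverses segments $3$, $4$. Choose a nonvanishing normal field $\nu$ along $\bar S$ that equals a constant vector $\nu_0\in\R^c$ in the cylinder and near infinity. We take $\nu_0$ perpendicular to the line through the two points of $\bar S^\infty$. For small $\eps$, the push-offs by $\pm\eps\nu$ form a four-strand link $S$. Its strands $1$, $2$ come from the first strand of $\bar S$, and its strands $3$, $4$ from the second. It has eight segments $i^\pm$, and $S^\infty$ consists of the vertices of a rectangle.

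Let $\delta_*\:\pi_*(C_4)\to\pi_*(C_8)$ be induced by replacing each point $x_i$ with the pair $x_i\pm\eps\nu_0$; on any compact family this is defined for small $\eps$. The class $S_*\delta_*w$ is mergeable, as we see by letting $\eps$ tend to $0$.

By comparing degrees, $\delta_*t_{i4}$ is the sum of the four classes $t_{i^\pm4^\pm}$. Expand $\delta_*w$ multilinearly. A term involving both $4^+$ and $4^-$ vanishes by the Jacobi identity, because one of its three factors has zero product with each of the other two. Therefore
\[\delta_*w=\sum\nolimits_Iw_I,\]
where $I$ runs over the sixteen sets $\{1^\pm,2^\pm,3^\pm,4^\pm\}$ and $w_I$ is the image of $w$ under the corresponding map $C_4\to C_8$. We can compute $S_*w_I$ in a smaller cylinder that contains only the four segments in $I$.

For four of the sets $I$ these segments lie on four different strands. By the independence proved above, we may then replace $S$ with a straight link. So $S_*w_I$ is the image under $C_4\subset E_4$ of the class $w$, relabeled by an element of the group generated by $(12)$ and $(34)$. This is the image of $w$ itself.

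For each of the other twelve sets, some strand $j$ misses the smaller cylinder. Choose an open half-space $H\subset\R^c$ that contains the three other points of $S^\infty$ but not the $j$th. We may assume that the $j$th strand is straight, and that the cylinder and the other strands lie in $\R\x H$. Fix $a\in H$. The rescaling $tS_i(s/t)+(1-t)(0,a)$, $t\to0$, applied to the three other strands of each member of the family, merges them within $\R\x H$. So $S_*w_I$ is mergeable.

Thus the image of $4w$ equals $S_*\delta_*w$ minus twelve mergeable classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example} for $c\ge3$]
Let $\Theta=\Theta_1\vee\Theta_2\vee\Theta_3$ be a wedge of $(c-1)$-spheres, mapped to $C_4$ by $t_{14}$, $t_{24}$, $t_{34}$. Then $4w$ is the image of a class $\omega\in\pi_n(\Theta)$ which is a combination of triple products, each involving every sphere once. By Lemma \ref{relation}, its image in $\pi_n(E_4)$ is $\sum m_jx_j$, where the $x_j$ are mergeable. Take $n$-spheres $\Sigma_j$, and form a polyhedron $L_0$ by attaching an $(n+1)$-cell to $\Theta\vee\bigvee\Sigma_j$ along $\omega-\sum m_j[\Sigma_j]$. There is a map $L_0\to E_4$ that extends the given map of $\Theta$ and represents $x_j$ on $\Sigma_j$. We regard it as a long lift of the trivial four-fold covering of $L_0$, and enlarge this covering as follows:
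\begin{enumerate}
\item Along each $\Sigma_j$, attach the merging collar for $x_j$.
\item Along each $\Theta_i$, attach the mapping cylinder of $S^{c-1}\to\R P^{c-1}$. Attach the two boundary spheres of its connected double covering to the sheets $i$ and $4$.
\item For each $\Theta_i$ and each pair of sheets other than $\{i,4\}$, attach a $c$-disk along $\Theta_i$, and attach its trivial double covering to this pair.
\end{enumerate}
We obtain a PL map $\phi\:Y\to L$ between polyhedra of dimension $n+1=3c-4$, with at most four points in each fiber. The long lift extends over (1) by definition. It extends over (2) and (3) by straight pairs, since the corresponding maps $\Theta_i\to C_2\simeq S^{c-1}$ have degrees $1$ and $0$ respectively.

Suppose that $\phi$ has a $c$-lift. Over $L_0$ it is a map $\psi\:L_0\to C_4$. Odd maps of a sphere have odd degree, so (2) and (3) give $\psi_*[\Theta_i]=q_it_{i4}$ with each $q_i$ odd. Therefore
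\[\Pi\psi_*\omega=4q_1q_2q_3\,\Pi w\ne0.\]

On the other hand, by moving along the merging collar we see that $\psi|_{\Sigma_j}$ is homotopic to a map of the form $p\mapsto\big(y_{B(i)}(p)+z_i(p)\big)_i$. Here $B(i)\in\{1,2\}$ numbers the block containing $i$, the pair $(y_1,y_2)$ is a map $S^n\to C_2$, and the $z_i$ are as small as we like. This is the restriction to the diagonal of the map
\[S^n\x S^n\x S^n\to C_4,\qquad(p_0,p_1,p_2)\mapsto\big(y_{B(i)}(p_0)+z_i(p_{B(i)})\big)_i.\]
So its class is the sum of the classes of the three factors. The first comes from $\pi_n(C_2)=\pi_{3c-5}(S^{c-1})$, which is finite by Serre's theorem, since $3c-5>2c-3$. In each of the other two, one block moves in a small ball while the other stays fixed outside it, so the class lies in the image of some $e_i$. Hence $\Pi\psi_*[\Sigma_j]=0$ for all $j$. Since $\omega=\sum m_j[\Sigma_j]$ in $\pi_n(L_0)$, this is a contradiction.
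\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. M. Akhmetiev and S. A. Melikhov, {\it Projected and near-projected embeddings}, Zap. Nauchn. Sem. POMI {\bf 498} (2020), 75--104; arXiv:1711.03520.

\bibitem{Br} J. L. Bryant, {\it Approximating embeddings of polyhedra in codimension three}, Trans. Amer. Math. Soc. {\bf 170} (1972), 85--95.

\bibitem{FH} E. R. Fadell and S. Y. Husseini, {\it Geometry and Topology of Configuration Spaces}, Springer, 2001.

\bibitem{Fr} M. H. Freedman, {\it The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{GW} J. Gonz\'alez-Meneses and B. Wiest, {\it On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 729--757; arXiv:math/0305156.

\bibitem{Go} A. Gorelov, {\it Lifting maps between graphs to embeddings}, arXiv:2404.12287.

\bibitem{KKV} R. Komendarczyk, R. Koytcheff and I. Voli\'c, {\it Diagrams for primitive cycles in spaces of pure braids and string links}, arXiv:2106.11441.

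\bibitem{M1} S. A. Melikhov, {\it Lifting generic maps to embeddings. Triangulation and smoothing}, arXiv:2011.01402.

\bibitem{M2} S. A. Melikhov, {\it Lifting generic maps to embeddings. The double point obstruction}, arXiv:1711.03518.

\bibitem{Mil} R. T. Miller, {\it Fiber preserving equivalence}, Trans. Amer. Math. Soc. {\bf 207} (1975), 241--268.

\bibitem{Mi} J. Milnor, {\it Isotopy of links}, Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Mo} E. E. Moise, {\it Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{Se} G. Segal, {\it Configuration-spaces and iterated loop-spaces}, Invent. Math. {\bf 21} (1973), 213--221.

\bibitem{Ya} T. Yagasaki, {\it Spaces of embeddings of compact polyhedra into 2-manifolds}, arXiv:math/0010222.

\end{thebibliography}

\end{document}
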